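# A short proof that orbit semigroups over tame algebras are saturated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chindris and Kline proved a saturation theorem for orbit semigroups of modules over tame algebras, and deduced that Edmonds' problem for the associated matrix spaces is solvable in deterministic polynomial time. We prove the saturation theorem directly from the definition of tameness, using one perturbation of a matrix and one dimension count. The proof needs no generic decomposition, no Auslander–Reiten theory and no description of the ring of semi-invariants. A short supplement shows that it suffices for the stable modules to lie in one-parameter families.

## 1. Introduction

### 1.1. The theorem

Let $K$ be an algebraically closed field and $Q$ a finite quiver. All modules and representations are finite-dimensional. For a weight $\sigma\in\mathbb Z^{Q_0}$ and a representation $M$, put $\sigma_\pm(v)=\max(\pm\sigma(v),0)$ and
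$$
M_\pm=\bigoplus_{v\in Q_0}M(v)^{\sigma_\pm(v)},\qquad
\sigma(M)=\sum_v\sigma(v)\dim M(v)=\dim M_+-\dim M_-.
$$

Let $W$ be a representation of dimension vector $\beta$. Let $\mathcal A(W,\sigma)$ be the space of block matrices $W_+\to W_-$ in which each block $W(v)\to W(w)$ is an arbitrary linear combination of the maps $W(p)$, for paths $p$ from $v$ to $w$. This is the span of the matrices $W^{i,j,p}_{q,r}$ of [CK]. When $\sigma(W)=0$ the matrices are square, and *Edmonds' problem for $(W,\sigma)$* asks whether $\mathcal A(W,\sigma)$ contains an invertible one.

A *semi-invariant of weight $\sigma$* is a polynomial $F$ on $\operatorname{rep}(Q,\beta)$ such that
$$
F(g\cdot V)=\prod_v\det(g_v)^{-\sigma(v)}\,F(V)\qquad\text{for all } g\in \mathrm{GL}(\beta)\text{ and all }V.
$$
The *orbit semigroup* $\mathcal S_Q(W)$ is the set of weights of semi-invariants that do not vanish at $W$. A weight $\sigma$ is *$W$-saturated* if $n\sigma\in\mathcal S_Q(W)$ for some $n\ge1$ implies $\sigma\in\mathcal S_Q(W)$.

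Throughout, $B=KQ/I$ is a finite-dimensional quotient of the path algebra. The ideal $I$ need not be admissible.

**Theorem 1.** *If $B$ is tame, then for every $B$-module $W$ and every weight $\sigma$,*
$$
\min_{a\in\mathcal A(W,\sigma)}\dim\ker a\;=\;\max_{U\subseteq W\text{ submodule}}\sigma(U).\tag{1}
$$

**Theorem 2.** *If $B$ is tame, then for every $B$-module $W$ and every weight $\sigma$ the following are equivalent.*

- (a) $\sigma\in\mathcal S_Q(W)$.
- (b) $n\sigma\in\mathcal S_Q(W)$ *for some* $n\ge1$.
- (c) $\sigma(W)=0$, *and* $\sigma(U)\le0$ *for every submodule* $U\subseteq W$.
- (d) $\mathcal A(W,\sigma)$ *contains an invertible matrix.*

*In particular every weight is $W$-saturated. Moreover, Edmonds' problem for $(W,\sigma)$ can be solved in deterministic polynomial time.*

The main theorem of Chindris and Kline [CK, Theorem 2] is the following case of Theorem 2: $K=\mathbb C$, the quiver is acyclic, $B=A/\operatorname{Ann}_A(W)$ for a bound quiver algebra $A$, and $\sigma$ lies in a certain semigroup $\mathcal L_W\subseteq\mathbb Z^{Q_0}$.

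### 1.2. Previous proofs

The proof in [CK] uses the First Fundamental Theorem for semi-invariants to describe $\mathcal S_Q(W)$ homologically. It then applies the generic decomposition of components of module varieties [CBS]. The required vanishing of generic self-extensions comes from Voigt's lemma, Auslander–Reiten duality and Crawley-Boevey's homogeneity theorem [CB].

Later work gives two shorter routes.

1. Geiß, Labardini-Fragoso and Schröer [GLS, Theorem 1.5] proved strict inequalities between generic invariants of a component without a dense orbit. Bobiński and Schröer [BS, Theorem 4.1] combine these with [CBS] to obtain the vanishing of generic self-extensions without the homogeneity theorem. This shortens the last step of [CK].

2. Tame algebras are *$E$-tame*, by Plamondon and Yurikusa [PY, Theorem 3.8]. (The definition is recalled in Section 5.) Over an $E$-tame algebra, (c) implies (d) by Asai and Iyama [AI, Theorem 1.5], and (1) follows from Fei's theorem [Fe, Theorem 3.6] together with [DF]. The shortest proof of $E$-tameness that I know is Pfeifer's [Pf, Proposition 6.4]. It uses the canonical decomposition of presentations [DF], Plamondon's classification of generically $\tau$-reduced components [Pl], and [GLS, Theorem 1.5].

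The second route already covers all weights, so I do not claim the statements of Theorems 1 and 2 as new.

### 1.3. What is new

The contribution is the proof. Each route above goes through a generic decomposition theorem and an analysis of the self-extensions of the summands. The proof below uses neither. Apart from linear algebra and the definition of tameness, its only ingredient is the theorem on the dimension of the general fibre of a morphism. As in [CK], the final algorithmic statement also invokes a known algorithm for non-commutative rank.

The two lemmas have precedents. Lemma 3 is the classical perturbation argument for spaces of matrices, as in Flanders [Fl]. Lemma 4 is an incidence count in the style of Schofield [Sc], and Mousavand and Paquette [MP, Lemma 2.2] carry it out for a single module. The new observation is that Lemma 3 gains one extra codimension in this count. That allows the module to move in a one-parameter family, which is exactly what tameness provides.

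Section 5 extends the theorems to a class of algebras containing all Schur-tame algebras, and shows that these algebras are $E$-tame. To my knowledge this extension is new. It is not needed for Theorems 1 and 2.

## 2. Notation

**Tameness.** Recall that $B$ is *tame* if, in each dimension, all but finitely many indecomposable modules are, up to isomorphism, specializations $t\mapsto\lambda\in K$ of finitely many $B$–$K[t]$-bimodules that are free of finite rank over $K[t]$.

Such a bimodule is a representation of $Q$ by matrices over $K[t]$. It therefore gives a morphism from $\mathbb A^1$ to the variety $\operatorname{mod}(B,\alpha)$ of $B$-modules of some dimension vector $\alpha$. Taking the closures of the images and adding finitely many points, we obtain:

> **(T)** For each $\alpha$ there is a closed subset $C_\alpha\subseteq\operatorname{mod}(B,\alpha)$ of dimension at most $1$ that contains an isomorphic copy of every indecomposable module of dimension vector $\alpha$.

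**The matrix space.** Fix $\sigma$, and put
$$
P_\pm=\bigoplus_v(Be_v)^{\sigma_\pm(v)},\qquad H=\operatorname{Hom}_B(P_-,P_+).
$$
Since $\operatorname{Hom}_B(Be_v,M)=M(v)$, we have $M_\pm=\operatorname{Hom}_B(P_\pm,M)$ for every $B$-module $M$. Each $f\in H$ gives a linear map
$$
M(f)\colon M_+\to M_-,\qquad x\mapsto xf.
$$
The space $\operatorname{Hom}_B(Be_w,Be_v)=e_wBe_v$ is spanned by the paths from $v$ to $w$. Hence
$$
\mathcal A(W,\sigma)=\{W(f): f\in H\}.
$$
Because $P_-$ is projective, we have:

> **(P)** If $x\colon P_+\to M$ is surjective, then the linear map $H\to M_-$, $h\mapsto xh$, is surjective.

A statement holds for *general* $f$ if it holds on a nonempty Zariski-open subset of the vector space $H$. Finitely many such statements hold simultaneously for general $f$.

**Good modules.** Call $M$ *good* if $M(f)$ is surjective for some $f\in H$, or equivalently for general $f$. A finite direct sum of good modules is good. So is a quotient $N$ of a good module $M$, because $M_-\to N_-$ is surjective. (The good modules form the class $\overline{\mathcal T}{}^{\,\mathrm h}_\sigma$ of [AI].)

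## 3. Proof of Theorem 1

The two lemmas hold for any $B$.

**Lemma 3.** *If $M$ is a quotient of $\operatorname{coker}f$ and $\dim\operatorname{coker}M(f)\le1$, then $M$ is good.*

*Proof.* Let $x\colon P_+\to M$ be a surjection with $xf=0$. We may assume that the image of $M(f)$ has codimension exactly $1$. Choose $x_1,\dots,x_r\in M_+$ and $y\in M_-$ such that $x_1f,\dots,x_rf,y$ is a basis of $M_-$. By (P), $y=xh$ for some $h\in H$.

Put $f_t=f+th$. The vectors $x_1f_t,\dots,x_rf_t,y$ form a basis for $t=0$, hence also for some $t\ne0$. For this $t$ we have $y=t^{-1}xf_t$, so the whole basis lies in the image of $M(f_t)$. ∎

**Lemma 4.** *Let $C\subseteq\operatorname{mod}(B,\alpha)$ be closed of dimension at most $1$. For general $f\in H$, every $M\in C$ that is a quotient of $\operatorname{coker}f$ is good.*

*Proof.* For $M\in C$ we have $M_\pm=K^{m_\pm}$, where $m_\pm$ depends only on $\alpha$ and $\sigma$. Consider
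$$
Z=\bigl\{(M,x,f)\in C\times K^{m_+}\times H:\ x\colon P_+\to M\text{ is surjective},\ \ xf=0,\ \ \operatorname{rank}M(f)\le m_--2\bigr\}.
$$
The first condition is open and the other two are closed, so $Z$ is locally closed. By Lemma 3, every $f$ outside the image of the projection $Z\to H$ has the required property. It suffices to show that this image is not dense.

For fixed $M$ and surjective $x$, the equation $xf=0$ defines a subspace of codimension $m_-$ in $H$, by (P). Hence
$$
\dim Z\le 1+m_++(\dim H-m_-).
$$
If $Z\to H$ had dense image, its general fibre would therefore be nonempty of dimension at most $m_+-m_-+1$.

But in any point $(M,x,f)\in Z$ we may replace $x$ by any surjective element of $\ker M(f)$. These elements form a nonempty open subset of a vector space of dimension at least $m_+-m_-+2$. So every nonempty fibre has dimension at least $m_+-m_-+2$, and the image is not dense. ∎

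**Proof of Theorem 1.** For any submodule $U\subseteq W$ and any $f\in H$, the map $W(f)$ sends $U_+$ into $U_-$. Thus $\dim\ker W(f)\ge\sigma(U)$. We must find a pair for which equality holds.

Let $T$ be the sum of all good submodules of $W$. It is good, being a quotient of a finite direct sum of good modules. Choose $f$ such that $T(f)$ is surjective and the conclusion of Lemma 4 holds for each of the finitely many sets $C_\alpha$ with $\alpha\le\underline{\dim}\,W$.

Let $x\colon P_+\to W$ lie in $\ker W(f)$. Since $xf=0$, each indecomposable direct summand of $\operatorname{im}x$ is a quotient of $\operatorname{coker}f$. By (T) and the choice of $f$, each such summand is good, and so is contained in $T$. Hence $x\in T_+$.

It follows that $\ker W(f)=\ker T(f)$. As $T(f)$ is surjective, this kernel has dimension $\sigma(T)$. ∎

## 4. Proof of Theorem 2

(a)⇒(b) is trivial.

(b)⇒(c). This is the easy half of King's criterion [Ki], and we include the argument. Let $F$ have weight $n\sigma$ with $F(W)\neq0$, and let $U\subseteq W$ be a submodule. For $t\in K^\times$, let $g_t$ act by $t$ on each $U(v)$ and by $1$ on a fixed complement of $U(v)$ in $W(v)$. Since $U$ is a submodule, the matrices of $g_t\cdot W$ are polynomial in $t$. Hence so is
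$$
F(g_t\cdot W)=t^{-n\sigma(U)}F(W),
$$
which gives $\sigma(U)\le0$. For $U=W$ we have $g_t\cdot W=W$, which gives $\sigma(W)=0$.

(c)⇒(d). The right side of (1) is $0$, so some element of $\mathcal A(W,\sigma)$ is injective. It is square because $\sigma(W)=0$.

(d)⇒(a). An invertible element of $\mathcal A(W,\sigma)$ is obtained by evaluating at $W$ a matrix whose entries are linear combinations of paths. Let $F(V)$ be the determinant of the same matrix evaluated at $V\in\operatorname{rep}(Q,\beta)$. Then $F(W)\ne0$. Since $(g\cdot V)(p)=g_wV(p)g_v^{-1}$ for a path $p$ from $v$ to $w$, the polynomial $F$ is a semi-invariant of weight $\sigma$.

**The algorithm.** A *shrunk subspace* of a space $\mathcal A$ of $N\times N$ matrices is a subspace $X\subseteq K^N$ with $\dim\sum_{a\in\mathcal A}aX<\dim X$. We use the following published result.

> Given a list of matrices spanning $\mathcal A$, one can decide deterministically whether $\mathcal A$ has a shrunk subspace, using polynomially many field operations [IQS]. For rational input this can be done in polynomially many bit operations [GGOW, IQS].

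Let $\sigma(W)=0$. If $\mathcal A(W,\sigma)$ contains an invertible matrix, it has no shrunk subspace. If it does not, then by (c)⇒(d) some submodule $U$ has $\sigma(U)>0$, and $U_+$ is a shrunk subspace. So this algorithm decides Edmonds' problem for $(W,\sigma)$. As in [CK], the input to the algorithm is the list of matrices spanning $\mathcal A(W,\sigma)$. ∎

**Remark.** The proof of Theorem 1 uses only that the indecomposable *submodules of $W$* lie in finitely many one-parameter families. Two parameters would be too many. Take the $3$-Kronecker quiver, $\sigma=(1,-1)$, and the representation $W$ given by a basis of the alternating $3\times3$ matrices. The left side of (1) is $1$ and the right side is $0$. Apart from $W$ and simple modules, the indecomposable submodules are those generated by a line or a plane at the source. They form two families parametrized by $\mathbb P^2$.

## 5. Supplement: stable modules suffice

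A nonzero module $M$ is *stable* if there is a weight $\eta$ with $\eta(M)=0$ and $\eta(N)>0$ for every nonzero proper quotient $N$ of $M$. Let **(S)** be condition (T) with "indecomposable" replaced by "stable".

Stable modules have only scalar endomorphisms [Ki]. So (S) holds for every *Schur-tame* algebra, that is, one whose modules with endomorphism ring $K$ lie in finitely many one-parameter families in each dimension. This includes the wild example at the end of [CK], where saturation was obtained for Schur modules $W$.

The algebra $B$ is *$E$-tame* [DF, AI] if for every $\sigma$ there are $f,g\in H$ such that $\operatorname{Hom}_B(f,\operatorname{coker}g)$ is surjective. In our terms, some $g\in H$ has good cokernel.

**Theorem 5.** *If $B$ satisfies (S), then the conclusions of Theorems 1 and 2 hold for all $B$-modules and all weights, and $B$ is $E$-tame.*

*Proof.* Fix $\sigma$. Call a module *minimal bad* if it is not good but all its proper quotients are good. Every module that is not good has a minimal bad quotient.

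*Claim: a minimal bad module $M$ that satisfies (1) is stable.* Choose $f\in H$ and $U\subseteq M$ with $\dim\ker M(f)=\sigma(U)$. Then
$$
0<\dim\operatorname{coker}M(f)=\sigma(U)-\sigma(M)=-\sigma(M/U).
$$
Good modules $N$ have $\sigma(N)\ge0$. Hence $U=0$ and $\sigma(M)<0$. As in [MP, Proposition 2.4], consider the weight
$$
\eta(N)=(\dim M)\,\sigma(N)-\sigma(M)\dim N.
$$
It vanishes on $M$ and is positive on every nonzero proper quotient of $M$. This proves the claim.

We now prove (1) by induction on $\dim W$. Repeat the proof of Theorem 1 with the sets $C_\alpha$ given by (S), after adding the point $W$ to $C_{\underline{\dim}\,W}$. We need only show that $\operatorname{im}x$ is good for each $x\in\ker W(f)$.

If it is not, it has a minimal bad quotient $M$, which is also a quotient of $\operatorname{coker}f$. Either $M\cong W$, or $\dim M<\dim W$ and $M$ is stable by induction and the claim. In both cases $M$ has a copy in some $C_\alpha$ with $\alpha\le\underline{\dim}\,W$. Then $M$ is good by the choice of $f$, a contradiction. This proves (1), and Section 4 applies unchanged.

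By the claim, every minimal bad module is now stable. Choose $g\in H$ satisfying the conclusion of Lemma 4 for all $C_\alpha$ with $\alpha\le\underline{\dim}\,P_+$. Then $\operatorname{coker}g$ has no minimal bad quotient, so it is good. Hence $B$ is $E$-tame. ∎

The last assertion is a one-parameter analogue of the theorem of Mousavand and Paquette that stably-discrete algebras are $E$-finite [MP, Theorem B].
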